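\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}
\numberwithin{equation}{section}

\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\UU{{\mathcal U}}
\def\MM{{\mathcal M}}
\def\JJ{{\mathcal J}}
\newcommand{\Cb}{\overline{\C}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Universal Taylor series on arbitrary domains]{Quantitative approximation by partial sums and universal Taylor series on arbitrary domains}
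\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Universal Taylor series, multiply connected domain, Green function, overconvergence, incomplete polynomial}
\subjclass[2020]{30K05, 30B30, 30E10, 31A15}

\begin{abstract}
Let $\Omega\neq\C$ be a planar domain and let $\zeta\in\Omega$. We prove that some function holomorphic in $\Omega$ has a universal Taylor series about $\zeta$ if and only if $\C\setminus\Omega$ is polar, or the set where the Green function with pole at $\zeta$ exceeds the Green function with pole at $\infty$ is simply connected. We also show that the derivative of a universal Taylor series need not be universal, in the unit disc and in every other domain where such series exist. In fact, the set of integers $k$ for which $f^{(k)}$ is universal can be prescribed arbitrarily. Both results rest on a Bernstein--Walsh type theorem for partial sums, obtained by duality.
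\end{abstract}

\maketitle

\section{Introduction}

Universal Taylor series are usually built by simultaneous approximation: one looks for a polynomial that is small on a large compact subset of a domain and close to a given function on a compact set outside it. Quantitative versions of this step, involving incomplete polynomials, were developed by Costakis and Tsirivas \cite{CT} and by Charpentier and Maronikolakis \cite{CM1}, who used them to construct frequently universal Taylor series in the unit disc $\D$. When the domain has a hole, the maximum principle rules out such polynomials. In this paper we find what replaces them, and we apply the result to two basic problems of the theory.

Throughout, $\Omega\neq\C$ is a domain, $E=\C\setminus\Omega$ and $\zeta\in\Omega$. We write $H(\Omega)$ for the Fr\'echet space of holomorphic functions on $\Omega$, and $S_nf$ for the Taylor polynomial of order $n\in\N=\{0,1,\ldots\}$ of $f$ about $\zeta$. Let $\MM(\Omega)$ be the family of compact subsets of $E$ with connected complement. For compact $K$, the space $A(K)$ consists of the continuous functions on $K$ that are holomorphic in its interior, with the supremum norm $\Vert\cdot\Vert_K$.

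\begin{definition}[Universal Taylor series]
A function $f\in H(\Omega)$ belongs to $\UU(\Omega,\zeta)$ if $\{S_nf:\,n\in\N\}$ is dense in $A(K)$ for every $K\in\MM(\Omega)$.
\end{definition}

Nestoridis \cite{Nes} proved that $\UU(\D,0)$ is a dense $G_\delta$-subset of $H(\D)$, and the same holds in every simply connected domain \cite{MN}. The multiply connected case is less uniform. Gehlen, Luh and M\"uller \cite{GLM} showed that a bounded multiply connected domain carries no universal Taylor series, whereas Melas \cite{Mel} obtained existence when $E$ is a continuum or is discrete. M\"uller, Vlachou and Yavrian \cite{MVY} extended non-existence to all multiply connected domains whose complement is non-thin at $\infty$, and conjectured that thinness at $\infty$ is enough for existence. Gardiner and Tsirivas \cite{GT} disproved this with a compact set $E$, and observed that the answer can depend on $\zeta$. Gardiner \cite{G12} then proved existence whenever $E$ is polar, along with further results involving thinness and topology; see also \cite{G18,Man}. As far as we know, the general problem has remained open, even for finitely connected domains with smooth boundary.

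\begin{questionA}
For which pairs $(\Omega,\zeta)$ is $\UU(\Omega,\zeta)$ non-empty?
\end{questionA}

The second problem was open already in the disc. Charpentier and Mouze \cite{ChMo}, who settled its analogue for Abel universal functions, count it among the most important questions on universal series.

\begin{questionB}
Is the derivative of a universal Taylor series again universal?
\end{questionB}

We answer both questions. If $W$ is an open subset of the Riemann sphere $\Cb$ with non-polar complement and $a\in W$, let $g_W(\cdot,a)$ be the Green function of the component of $W$ containing $a$, extended by $0$ to the other components. If $E$ is non-polar, we put, for $z\in\Omega$,
\[
g_\Omega(z,\infty):=\inf\left\{g_{\Cb\setminus X}(z,\infty):\ X\subset E\text{ compact and non-polar}\right\}.
\]
For compact $E$, this is the usual Green function of $\Omega\cup\{\infty\}$ with pole at $\infty$.

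\begin{definition}[Admissible pair]
The pair $(\Omega,\zeta)$ is \emph{admissible} if $E$ is polar, or if $E$ is non-polar and the set
\[
\Omega_\zeta:=\{z\in\Omega:\ g_\Omega(z,\zeta)>g_\Omega(z,\infty)\}
\]
is simply connected.
\end{definition}

\begin{theoremA}
For any domain $\Omega\neq\C$ and any $\zeta\in\Omega$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\UU(\Omega,\zeta)$ is non-empty;
\item $\UU(\Omega,\zeta)$ is a dense $G_\delta$-subset of $H(\Omega)$;
\item the pair $(\Omega,\zeta)$ is admissible.
\end{enumerate}
\end{theoremA}

When $E$ is non-thin at $\infty$, one has $g_\Omega(\cdot,\infty)=0$ (see \cite{MY}), so that $\Omega_\zeta=\Omega$ and we recover the theorem of \cite{MVY}. In other cases the criterion can be quite explicit. For instance, $\C\setminus(\overline{\D}\cup\{2\})$ carries a universal Taylor series about $\zeta$ exactly when $\Re(\zeta)\leq 5/4$.

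\begin{theoremB}
Assume that $\UU(\Omega,\zeta)\neq\emptyset$, and let $\xi_0$ be a point of $E$ nearest to $\zeta$. For any set $\JJ\subset\N$, there exists $f\in H(\Omega)$ such that
\[
f^{(k)}\in\UU(\Omega,\zeta)\quad\text{if }k\in\JJ,\qquad
\lim_{n\to\infty}\big|S_n(f^{(k)})(\xi_0)\big|=\infty\quad\text{if }k\in\N\setminus\JJ.
\]
\end{theoremB}

The choice $\JJ=\{0\}$ gives a function in $\UU(\D,0)$ none of whose derivatives is universal, even on the single point $1$. The choice $\JJ=\{1\}$ gives a universal Taylor series with no universal primitive.

\medskip

The necessity of admissibility comes from overconvergence: partial sums that stay bounded on $E$ converge to $f$ in $\Omega_\zeta$. This is the method of \cite{MVY,GT,G12}, and we claim no novelty for it. The main point of Theorem A is that there is no other obstruction, including in the borderline cases. This follows from the next result.

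\begin{theoremC}
Let $(\Omega,\zeta)$ be admissible, $K\in\MM(\Omega)$, $U$ an open set containing $K$, and $L\subset\Omega$ compact. There exist $\tau>1$, $\theta\in(0,1)$, $C>0$ and a compact set $L'\subset\Omega$ with the following property. For any $f\in H(\Omega)$, $\vp\in H^\infty(U)$ and $n\geq1$, there exists $u\in H(\Omega)$, with a zero of order at least $n/\tau$ at $\zeta$, such that
\[
\max\left\{\Vert u\Vert_L,\ \Vert S_n(f+u)-\vp\Vert_K\right\}\leq C\theta^n\left(\Vert f\Vert_{L'}+\Vert\vp\Vert_U\right).
\]
\end{theoremC}

This is the counterpart of Theorem C in \cite{CM1} for arbitrary domains. For $f=0$, the incomplete polynomial $S_nu$ approximates $\vp$ on $K$. If $L$ surrounds $K$, this polynomial cannot be small on $L$, and the remainder $u-S_nu$ has to cancel it there.

We do not construct $u$. As in the functional analytic proof of Runge's theorem, we study the Cauchy transforms of annihilating measures. The dual problem turns out to be another overconvergence problem, in which $\zeta$ and $\infty$ have exchanged roles. The dual series converge where $g_\Omega(\cdot,\infty)>g_\Omega(\cdot,\zeta)$, and admissibility says that this region comes arbitrarily close to every hole. A single estimate, Lemma \ref{lem-two-poles}, therefore yields both directions of Theorem A.

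For Theorem B, all the partial sums at $\xi_0$ must be controlled. The idea of pushing unwanted partial sums away by a perturbation appears in \cite{CM2}, where it is credited to Mouze and carried out for certain small compact sets. Our perturbations are different and have random coefficients; the summability argument that concludes is in the spirit of \cite{MV}.

\medskip

Section \ref{sec-approx} contains the potential theory that we need and the proof of Theorem C, in a stronger form. In Section \ref{sec-UTS} we prove Theorems A and B, work out the criterion for two classes of domains, and state two open problems.

\section{Approximation by partial sums}\label{sec-approx}

All our statements are invariant under affine changes of variable. Except in Subsections \ref{subsec-ex} and \ref{subsec-open}, we thus assume that
\begin{equation}\label{eq-normal}
\zeta=0,\qquad \D\subset\Omega,\qquad \xi_0=1\in E.
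\end{equation}

\subsection{Tools from potential theory}

For a non-polar compact set $X\subset\C$, we abbreviate $g_{\Cb\setminus X}$ to $G_X$. ``Quasi-every'' means outside a polar set. We use the extended maximum principle \cite[Theorem 3.6.9]{Ran} and the following standard facts, for which we refer to Chapters 3--5 of \cite{Ran}.

\begin{enumerate}[(P1)]
\item On a domain $W$, the Green function $g_W(\cdot,a)$ is the only function that is harmonic off $a$, has a logarithmic pole at $a$, is bounded outside each neighbourhood of $a$, and tends to $0$ at quasi-every boundary point. It lies below any non-negative superharmonic function with at least a logarithmic pole at $a$.
\item If open sets $W_i$ increase to $W$, then $g_{W_i}(\cdot,a)$ increases to $g_W(\cdot,a)$.
\item (Bernstein's lemma.) If $Q$ is a rational function whose only pole is $b\notin X$, of order at most $n$, then $|Q|\leq\Vert Q\Vert_X\,e^{nG_X(\cdot,b)}$ on $\Cb\setminus X$.
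\item The energy $I(\mu)=\iint\log|z-w|\,d\mu(z)d\mu(w)$ is weak$^*$ upper semicontinuous on the probability measures on $X$ and has a unique maximiser $\mu_X$. For $z\in\C\setminus X$, one has $G_X(z,\infty)=\int\log|z-w|\,d\mu_X(w)-I(\mu_X)$.
\item (A consequence of the two-constants theorem.) Let $O\subset\C$ be open, and let $\Delta,\Gamma\subset O$ be compact sets such that $\Delta$ contains a disc in each component of $O$. For any locally uniformly bounded family of holomorphic functions on $O$, there exist $C>0$ and $\alpha\in(0,1]$ such that $\Vert B\Vert_\Gamma\leq C\Vert B\Vert_\Delta^\alpha$ for every $B$ in the family.
\end{enumerate}

We write $E_R=\{z\in E:\,|z|\leq R\}$.

\begin{lemma}\label{lem-top}
Assume that $E$ is non-polar.
\begin{enumerate}
\item As $R\to\infty$, the functions $G_{E_R}(\cdot,\infty)$ and $G_{E_R}(\cdot,0)$ decrease on $\Omega$ to $g_\Omega(\cdot,\infty)$ and $g_\Omega(\cdot,0)$, respectively. The first limit is harmonic on $\Omega$.
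\item The set $\Omega_0$ is a domain containing $0$.
\item If $\Omega_0$ is not simply connected, then it contains a Jordan curve that surrounds a point of $E$.
\item If $\Omega_0$ is simply connected, and $V$ is a bounded open set with $V\cap E\neq\emptyset$ and $\partial V\subset\Omega$, then $g_\Omega(w,0)<g_\Omega(w,\infty)$ for some $w\in V\cap\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertions about the pole at $\infty$ follow from the definition and Harnack's theorem. The second limit is harmonic on $\Omega\setminus\{0\}$ and lies between $g_\Omega(\cdot,0)$ and each $G_{E_R}(\cdot,0)$. It therefore has the properties in (P1) that characterise $g_\Omega(\cdot,0)$.

(2) The function $v=g_\Omega(\cdot,0)-g_\Omega(\cdot,\infty)$ is superharmonic on $\Omega$ and harmonic off $0$, with $v(0)=+\infty$, and $\Omega_0=\{v>0\}$. Suppose that $\Omega_0$ has a component not containing $0$. Since $v\leq g_\Omega(\cdot,0)$, the function $v$ is bounded on this component and tends to $0$ at quasi-every point of its boundary. Hence $v\leq0$ there, which is absurd.

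(3) There is a Jordan curve in $\Omega_0$ whose interior is not contained in $\Omega_0$. By the minimum principle for $v$, this interior cannot be contained in $\Omega$.

(4) Suppose that $v\geq0$ on $V\cap\Omega$. As $v$ is harmonic and non-constant on the domain $\Omega\setminus\{0\}$, it has no local minimum, so $v>0$ on $V\cap\Omega$. Then $V\setminus\Omega_0=\overline V\cap E$ is a non-empty, compact, relatively open subset of $\Cb\setminus\Omega_0$ that omits $\infty$. This contradicts the connectedness of $\Cb\setminus\Omega_0$.
\end{proof}

The next lemma is a form of the classical overconvergence estimate. We shall use it once with $(a,b)=(\infty,0)$ and once with $(a,b)=(0,\infty)$.

\begin{lemma}\label{lem-two-poles}
Let $X\subset\C$ be compact and non-polar, $W\subset\Cb\setminus X$ open, $a\in W$, $b\in\Cb\setminus(X\cup\{a\})$ and $n\geq1$. Let $\Phi\in H^\infty(W)$, and let $Q$ be a rational function whose only pole is $b$, of order at most $n$. If $\Phi-Q$ has a zero of order at least $n$ at $a$, then
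\[
|\Phi-Q|\leq\left(\Vert\Phi\Vert_W+\Vert Q\Vert_X\right)e^{n\left(G_X(\cdot,b)-g_W(\cdot,a)\right)}\quad\text{on }W\setminus\{b\}.
\]
\end{lemma}

\begin{proof}
Set $c=\Vert\Phi\Vert_W+\Vert Q\Vert_X$. By (P3), $|\Phi-Q|\leq ce^{nG_X(\cdot,b)}$. This is the claim outside the component $W_a$ of $W$ containing $a$. On $W_a$, either $\Phi=Q$, or the function
\[
G_X(\cdot,b)+\frac1n\log\frac{c}{|\Phi-Q|}
\]
is non-negative and superharmonic off $b$. In the latter case it extends superharmonically to $W_a$ and has at least a logarithmic pole at $a$. By (P1), it majorises $g_W(\cdot,a)$.
\end{proof}

\subsection{Simultaneous approximation by duality - Proof of Theorem C}

Admissibility enters the proof only through the following lemma.

\begin{lemma}\label{lem-discs}
Let $(\Omega,0)$ be admissible and $K\in\MM(\Omega)$. Let $L\subset\Omega$ be a compact set such that each bounded component of $\C\setminus L$ meets $E$. Then there exist
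\begin{itemize}
\item a non-polar compact set $X\subset\C\setminus(\D\cup L)$,
\item an open set $W\subset\Cb\setminus X$ with $\infty\in W$ and $\overline W\cap K=\emptyset$,
\item a finite union $\Delta\subset W\setminus(\overline\D\cup L)$ of closed discs, one in each component of $\C\setminus(K\cup L)$,
\end{itemize}
and $\delta>0$, such that $G_X(\cdot,0)-g_W(\cdot,\infty)\leq-\delta$ on $\Delta$.
\end{lemma}

\begin{proof}
Let $V_0$ be the unbounded component of $\C\setminus L$. The bounded components are disjoint, cover the compact set $E\setminus V_0$, and all meet it. So there are finitely many of them, say $V_1,\ldots,V_q$. Since $K\cap L=\emptyset$ and $K$ does not separate the plane, Janiszewski's theorem shows that the components of $\C\setminus(K\cup L)$ are the sets $V_i\setminus K$.

For any non-polar compact set $X\subset\C\setminus\D$, the function $G_X(\cdot,\infty)-G_X(\cdot,0)-\log|\cdot|$ extends to a bounded harmonic function on $\Cb\setminus X$. On each component, it tends to $-\log|\xi|\leq0$ at quasi-every boundary point $\xi$. Hence
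\begin{equation}\label{eq-log}
G_X(w,\infty)-G_X(w,0)\leq\log|w|,\quad w\in\C\setminus X,
\end{equation}
with equality if $X\setminus\T$ is polar, where $\T=\partial\D$.

We claim that there are a non-polar compact set $X$ with $K\subset X\subset\C\setminus(\D\cup L)$ and points $w_i\in V_i\setminus X$ such that
\begin{equation}\label{eq-wi}
G_X(w_i,0)<G_X(w_i,\infty),\quad 0\leq i\leq q.
\end{equation}
Once $X$ is chosen, any $w_0$ of large modulus will do, so we consider $i\geq1$. If $E$ is non-polar, we take $w_i$ from Lemma \ref{lem-top} (4), and then $X=E_R$ with $R$ large, by Lemma \ref{lem-top} (1). If $E$ is polar, let $X$ be the union of $K$ and a non-degenerate closed arc of $\T\setminus L$; such an arc exists because $1\notin L$. The open set $V_i$ meets $E\subset\C\setminus\D$, and $K$ has empty interior, so there is $w_i\in V_i\setminus K$ with $|w_i|>1$. Then \eqref{eq-wi} follows from the equality case of \eqref{eq-log}. This proves the claim.

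In all cases $|w_i|>1$, by \eqref{eq-log} and \eqref{eq-wi}. As $\ve$ decreases to $0$, the open sets
\[
W=\Cb\setminus\big(X\cup\{z:\,\dist(z,K)\leq\ve\}\big)
\]
increase to $\Cb\setminus X$. By (P2), for small $\ve$ we have $w_i\in W$ and $G_X(w_i,0)<g_W(w_i,\infty)$ for every $i$. It remains to take small discs centred at the points $w_i$.
\end{proof}

We now state the main result of this section. The derivatives, and the partial sums at the point $1$, are included for the sake of Theorem B.

\begin{theorem}\label{thm-approx}
Let $(\Omega,0)$ be admissible. Let $K\in\MM(\Omega)$ with $1\in K$, $U$ an open set containing $K$, $L\subset\Omega$ compact, and $p\in\N$. There exist $C>0$, $\theta\in(0,1)$ and a compact set $L'\subset\Omega$ with the following property. For any $f\in H(\Omega)$, $\vp\in H^\infty(U)$ and integers $1\leq m\leq N\leq M$, there exists $F\in H(\Omega)$ such that all the quantities
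\[
\Vert F-f\Vert_L,\qquad\Vert(S_NF-\vp)^{(k)}\Vert_K,\qquad|(S_nF-\vp)^{(k)}(1)|,
\]
where $0\leq k\leq p$ and $m\leq n\leq M$, are at most $CM^{p+1}\theta^m\left(\Vert f\Vert_{L'}+\Vert\vp\Vert_U\right)$.
\end{theorem}

\begin{proof}
We add to $L$ the point $0$, and then the bounded components of its complement that miss $E$. The resulting compact subset of $\Omega$, still denoted by $L$, satisfies the assumption of Lemma \ref{lem-discs}. Let $X$, $W$, $\Delta$ and $\delta$ be given by that lemma. Below, $k$ runs over $\{0,\ldots,p\}$ and $n$ over $\{m,\ldots,M\}$, and constants depend only on $\Omega$, $K$, $U$, $L$ and $p$.

\smallskip
\emph{Step 1: the dual problem.} Equip $Y=C(L)\times C(K)^{p+1}\times\C^{(M-m+1)(p+1)}$ with the maximum norm. For $F$ holomorphic near $L$, set
\[
TF=\Big(F,\ \big((S_NF)^{(k)}\big)_k,\ \big((S_nF)^{(k)}(1)\big)_{n,k}\Big)\in Y,
\]
and let $y=\big(f,(\vp^{(k)})_k,(\vp^{(k)}(1))_{n,k}\big)\in Y$. We have to bound the distance from $y$ to the subspace $T(H(\Omega))$. By the Hahn--Banach theorem, it is enough to bound $|\Lambda(y)|$ for every $\Lambda\in Y^*$ of norm at most $1$ that vanishes on $T(H(\Omega))$. Such a functional is given by a measure $\lambda$ on $L$, measures $\nu_k$ on $K$ and scalars $c_{n,k}$, with
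\[
\Vert\lambda\Vert+\sum_k\Vert\nu_k\Vert+\sum_{n,k}|c_{n,k}|\leq1.
\]
Let $e_w(z)=1/(w-z)$. With derivatives and partial sums taken in the variable $z$, define
\begin{gather*}
B_0(w)=\int e_w\,d\lambda,\qquad B_1(w)=\sum_k\int e_w^{(k)}d\nu_k,\qquad B_2(w)=\sum_{n,k}c_{n,k}\,e_w^{(k)}(1),\\
Q_1(w)=\sum_k\int(S_Ne_w)^{(k)}d\nu_k,\qquad Q_2(w)=\sum_{n,k}c_{n,k}\,(S_ne_w)^{(k)}(1).
\end{gather*}
The function $B_0$ is holomorphic on $\Cb\setminus L$, and $B_1$, $B_2$ are holomorphic on $\Cb\setminus K$. They are bounded on compact subsets of these sets, independently of $\Lambda$, $m$, $N$ and $M$. Since $S_ne_w(z)=\sum_{i=0}^nz^iw^{-i-1}$, both $Q_1$ and $Q_2$ are polynomials in $1/w$. Moreover, $Q_1$ has degree at most $N+1$, and $B_1(w)-Q_1(w)=O(w^{-N-2})$ at $\infty$.

We claim that
\begin{equation}\label{eq-identity}
B_0+Q_1+Q_2=0\quad\text{on }\C\setminus L.
\end{equation}
The left-hand side is the holomorphic function $w\mapsto\Lambda(Te_w)$. For large $|w|$, it equals $\sum_iw^{-i-1}\Lambda(Tz^i)=0$. Its $j$-th derivative at a point $w\in E$ is $(-1)^jj!\,\Lambda(T(e_w^{j+1}))$, which vanishes because $e_w^{j+1}\in H(\Omega)$. Every bounded component of $\C\setminus L$ meets $E$, so \eqref{eq-identity} follows.

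\smallskip
\emph{Step 2: overconvergence of the dual series.} We have
\[
(S_ne_w)^{(k)}(1)=\sum_{i=0}^ni(i-1)\cdots(i-k+1)\,w^{-i-1},
\]
and for $|w|>1$ the full series converges to $e_w^{(k)}(1)$. Therefore
\begin{equation}\label{eq-Q2}
\Vert Q_2\Vert_{\C\setminus\D}\leq(M+1)^{p+1},\qquad|B_2(w)-Q_2(w)|\leq\sum_{i>m}i^p|w|^{-i-1}\quad(|w|>1).
\end{equation}
As $X$ is a compact subset of $\C\setminus(\D\cup L)$, \eqref{eq-identity} and \eqref{eq-Q2} give $\Vert Q_1\Vert_X\leq CM^{p+1}$. Also $\Vert B_1\Vert_W\leq C$, because $\overline W\cap K=\emptyset$. Lemma \ref{lem-two-poles}, with $(a,b)=(\infty,0)$ and order $N+1$, now yields
\[
\Vert B_1-Q_1\Vert_\Delta\leq CM^{p+1}e^{-\delta N}.
\]
Put $B=B_0+B_1+B_2$. By \eqref{eq-identity}, $B=(B_1-Q_1)+(B_2-Q_2)$ on $\C\setminus(K\cup L)$. Since $\Delta\cap\overline\D=\emptyset$ and $N\geq m$, there is a constant $\rho\in(0,1)$ such that
\begin{equation}\label{eq-B-small}
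\Vert B\Vert_\Delta\leq CM^{p+1}\rho^m.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Fix a cycle $\Gamma_1$ in $\Omega\setminus L$ with winding number $1$ on $L$ and $0$ on $E$. Fix also a cycle $\Gamma_2$ in $U\setminus(K\cup L)$ with winding number $1$ on $K$ and $0$ outside $U\setminus L$. By Cauchy's formula and Fubini's theorem,
\[
2\pi i\,\Lambda(y)=\int_{\Gamma_1}fB_0\,dw+\int_{\Gamma_2}\vp\,(B_1+B_2)\,dw=\int_{\Gamma_1}fB\,dw+\int_{\Gamma_2}\vp B\,dw.
\]
The second equality holds because $f(B_1+B_2)$ is holomorphic on $\Omega$ and $\vp B_0$ is holomorphic on $U\setminus L$. The functions $B$ form a locally uniformly bounded family on $O=\C\setminus(K\cup L)$, and $\Delta$ contains a disc in each component of $O$. By (P5) and \eqref{eq-B-small},
\[
|\Lambda(y)|\leq CM^{p+1}\rho^{\alpha m}\left(\Vert f\Vert_{\Gamma_1}+\Vert\vp\Vert_U\right).
\]
The theorem follows with $\theta=\rho^\alpha$ and $L'=L\cup\Gamma_1$, after doubling $C$. (If $\Vert f\Vert_{L'}+\Vert\vp\Vert_U=0$, take $F=0$.)
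\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $\overline{D(0,1/2)}\subset L$. If $1\notin K$, we shrink $U$, adjoin the point $1$ to $K$ and extend $\vp$ by $0$ near $1$. Let $F$ be given by Theorem \ref{thm-approx} with $p=0$ and $m=N=M=n$. Set $h=F-f$, $q=\lfloor n/\tau\rfloor$ and $u=h-S_qh$, so that $S_n(f+u)=S_nF-S_qh$. If $K\cup L\subset\overline{D(0,R)}$, Cauchy's inequalities give
\[
\Vert S_qh\Vert_{K\cup L}\leq2(2R)^{n/\tau}\Vert h\Vert_L.
\]
It suffices to choose $\tau>1$ with $(2R)^{1/\tau}\theta<1$, and then to increase $\theta$ and $C$.
\end{proof}

\section{Universal Taylor series}\label{sec-UTS}

\subsection{The existence problem - Proof of Theorem A}

Let $\sigma$ be a polygonal line from $0$ to $\infty$, and let $R,j\geq1$ be integers. The compact set
\[
E(\sigma,R,j)=\{z\in E_R:\ \dist(z,\sigma)\geq1/j\}
\]
belongs to $\MM(\Omega)$. Indeed, its complement is the union of the connected sets $\Omega$, $\{|z|>R\}$ and $\{\dist(\cdot,\sigma)<1/j\}$, the last of which meets the other two.

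Let $\MM_0$ be the countable family of the sets $E(\sigma,R,j)\cup\{1\}$, where $\sigma$ has finitely many vertices, all with rational coordinates, and ends with a horizontal half-line. Then $\MM_0\subset\MM(\Omega)$. Every $K\in\MM(\Omega)$ is missed by one of these lines, and so lies in a member of $\MM_0$. Let $\mathcal P$ be the set of polynomials with coefficients in $\mathbb Q+i\mathbb Q$. By Mergelyan's theorem,
\begin{equation}\label{eq-Gdelta}
\UU(\Omega,0)=\bigcap_{K\in\MM_0}\ \bigcap_{P\in\mathcal P}\ \bigcap_{j\geq1}\ \bigcup_{n\in\N}\left\{f\in H(\Omega):\ \Vert S_nf-P\Vert_K<1/j\right\}.
\end{equation}

\begin{proof}[Proof of Theorem A]
If $(\Omega,0)$ is admissible, the open sets $\bigcup_n\{\ldots\}$ in \eqref{eq-Gdelta} are dense by Theorem C, and Baire's theorem gives (ii). Clearly (ii) implies (i).

Assume now that $(\Omega,0)$ is not admissible. By Lemma \ref{lem-top} (3), some Jordan curve $\gamma\subset\Omega_0$ surrounds a point $\xi\in E$. Exhaust $\Omega$ by an increasing sequence of relatively compact subdomains $W_R$ containing $\gamma\cup\{0\}$. For large integers $R$, the functions $g_{W_R}(\cdot,0)-G_{E_R}(\cdot,\infty)$ are continuous from $\gamma$ to $(-\infty,+\infty]$, and they increase to a positive limit. By compactness, we can fix $R$, $W=W_R$ and $\delta>0$ such that $\xi\in E_R$ and
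\[
g_W(\cdot,0)-G_{E_R}(\cdot,\infty)\geq2\delta\quad\text{on }\gamma.
\]

The set $E_R$ may separate the plane, so we replace it by a member of $\MM(\Omega)$. Let $\mu=\mu_{E_R}$, and choose a half-line $\sigma$ from $0$ with $\xi\notin\sigma$ and $\mu(\sigma)=0$. The sets $X_j=E(\sigma,R,j)$ increase to $E_R\setminus\sigma$. By dominated convergence, the energy of the normalised restriction of $\mu$ to $X_j$ tends to $I(\mu)$. Hence $X_j$ is eventually non-polar, and $I(\mu_{X_j})\to I(\mu)$. By (P4), $\mu_{X_j}\to\mu$ in the weak$^*$ topology, and $G_{X_j}(\cdot,\infty)\to G_{E_R}(\cdot,\infty)$ uniformly on $\gamma$. So there is $K=X_j\in\MM(\Omega)$ such that $\xi\in K$ and $g_W(\cdot,0)-G_K(\cdot,\infty)\geq\delta$ on $\gamma$.

For any $f\in H(\Omega)$, Lemma \ref{lem-two-poles} with $(a,b)=(0,\infty)$ gives
\[
\Vert f-S_nf\Vert_\gamma\leq\left(\Vert f\Vert_W+\Vert S_nf\Vert_K\right)e^{-\delta n},\quad n\geq1.
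\]
Thus any subsequence of $(S_nf)_n$ that is bounded on $K$ converges uniformly on $\gamma$, and hence at $\xi$ by the maximum principle. A function in $\UU(\Omega,0)$ would have a subsequence of partial sums that are alternately within $1/3$ of $0$ and of $1$ on $K$. Therefore $\UU(\Omega,0)=\emptyset$.
\end{proof}

\subsection{Derivatives of universal Taylor series - Proof of Theorem B}

In this subsection $\UU(\Omega,0)\neq\emptyset$, so that $(\Omega,0)$ is admissible. We consider the continuous linear functionals
\[
\ell_{n,k}(f)=(S_nf)^{(k)}(1),\quad f\in H(\Omega),
\]
and recall that $(S_nf)^{(k)}=S_{n-k}(f^{(k)})$ for $n\geq k$. Part (a) of the next lemma will produce universality. Parts (b) and (c) provide perturbations that preserve it, but on which $\ell_{n,k}$ is large. What matters about the exponent $5/9$ is that it exceeds $1/2$.

\begin{lemma}\label{lem-blocks}
Let $K\in\MM_0$, $L\subset\Omega$ compact, $\kappa\leq p$ in $\N$ and $\ve\in(0,1)$. Let also $f\in H(\Omega)$ and let $P$ be a polynomial. For every large enough integer $s$, with $N=s^6$, there exist $F,u,v\in H(\Omega)$ such that, for $0\leq k\leq p$:
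\begin{enumerate}[(a)]
\item $\Vert F-f\Vert_L\leq\ve$, $\Vert(S_NF)^{(\kappa)}-P\Vert_K\leq\ve$, and $|\ell_{n,k}(F-f)|\leq\ve$ if $n\leq s^5$;
\item $\Vert u\Vert_L\leq\ve$, $\Vert(S_Nu)^{(\kappa)}\Vert_K\leq\ve$, and $|\ell_{n,k}(u)|\geq n^{5/9}+1$ if $s^5\leq n\leq s^7$ and $k\neq\kappa$;
\item $\Vert v\Vert_L\leq\ve$, $S_Nv=0$, and $|\ell_{n,k}(v)|\geq n^{5/9}+1$ if $n\geq s^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\overline{D(0,1/2)}\subset L$. We use Theorem \ref{thm-approx} with a bounded open set $U$ such that $K\subset U\subset\{|z|>1/2\}$.

(a) Take $m=M=N$ and a polynomial $\vp$ with $\vp^{(\kappa)}=P$. The errors in Theorem \ref{thm-approx} are $O(s^{6(p+1)}\theta^{s^6})$. By Cauchy's inequalities,
\[
|\ell_{n,k}(F-f)|\leq(n+1)^{p+1}2^n\Vert F-f\Vert_L,
\]
which tends to $0$ as $s\to\infty$, uniformly for $n\leq s^5$.

(b) Let $d=s^4$, write $(d)_k=d(d+1)\cdots(d+k-1)$ with $(d)_0=1$, and set
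\[
\vp(z)=\frac{\ve}{2(d)_\kappa}\,z^{-d}+d\sum_{0\leq i<\kappa}\frac{(z-1)^i}{i!}.
\]
Then $\Vert\vp\Vert_U=O(2^d)$, and $|\vp^{(\kappa)}(z)|=\frac\ve2|z|^{-d-\kappa}\leq\ve/2$ on $K$, since $K\cap\D=\emptyset$. If $k>\kappa$, then $|\vp^{(k)}(1)|=\frac\ve2(d)_k/(d)_\kappa\geq\ve d/2$. If $k<\kappa$, then $|\vp^{(k)}(1)|\geq d-\ve/2\geq\ve d/2$.

Let $u$ be given by Theorem \ref{thm-approx} for the zero function on $\Omega$, this $\vp$, and $(m,N,M)=(s^5,s^6,s^7)$. The errors are $O(s^{7(p+1)}\theta^{s^5}2^{s^4})$, which tends to $0$. For large $s$ this gives the first two inequalities, and also
\[
|\ell_{n,k}(u)|\geq\frac{\ve s^4}{2}-1\geq s^{35/9}+1\geq n^{5/9}+1,\quad s^5\leq n\leq s^7,\ k\neq\kappa.
\]

(c) Since $1\notin\Omega$, the function
\[
v(z)=s^{-N/2}\left(\frac z{1-z}\right)^{N+1}
\]
belongs to $H(\Omega)$, and $\Vert v\Vert_L\to0$ as $s\to\infty$. Its Taylor series is $s^{-N/2}\sum_{n>N}\binom{n-1}{N}z^n$, so $S_Nv=0$. Let $s\geq\max\{16,p\}$, $n\geq s^7$ and $x=n/N$. Then $x\geq s$ and $n\leq x^7$. The coefficients being non-negative,
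\[
\ell_{n,k}(v)\geq s^{-N/2}\binom{n-1}{N}\geq s^{-N/2}\left(\frac x2\right)^N\geq\left(\frac{\sqrt x}2\right)^N\geq x^{N/4}\geq x^8\geq2n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\JJ=\emptyset$, take $f(z)=1/(1-z)$. Otherwise, let $(k_j,K_j,P_j)_{j\geq1}$ list each element of $\JJ\times\MM_0\times\mathcal P$ infinitely many times. Let $(L_j)_{j\geq1}$ be an exhaustion of $\Omega$ by compact sets containing $\overline{D(0,1/2)}$.

We build by induction on $j$ integers $s_j>\max\{s_{j-1},k_j\}$ and functions $u_{l,j}\in H(\Omega)$, $l\in\N$, with $u_{l,j}=0$ for $l>2j$. We start from $s_0=0$ and $u_{0,0}=0$, and we write
\[
T_jh=(S_{s_j^6}h)^{(k_j)},\quad h\in H(\Omega).
\]
At step $j\geq1$, Cauchy's inequalities allow us to choose $\ve\in(0,2^{-j}]$ such that $\Vert h\Vert_{L_j}\leq\ve$ implies $\Vert T_ih\Vert_{K_i}\leq2^{-j}$ for $1\leq i<j$. We apply Lemma \ref{lem-blocks} finitely many times, with $K_j$, $L_j$, $\kappa=k_j$, $p=\max\{j,k_j\}$, this $\ve$, and a common large integer $s=s_j$:
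\begin{itemize}
\item $u_{0,j}$ is given by (a), for $f=u_{0,j-1}$ and $P=P_j$;
\item for $1\leq l\leq2j-2$, $u_{l,j}$ is given by (a), for $f=u_{l,j-1}$ and $P=0$;
\item $u_{2j-1,j}$ and $u_{2j,j}$ are given by (b) and (c), respectively.
\end{itemize}
Thus, for $0\leq l\leq2j$ and $1\leq i<j$,
\begin{equation}\label{eq-increments}
\Vert u_{l,j}-u_{l,j-1}\Vert_{L_j}\leq2^{-j}\quad\text{and}\quad\Vert T_i(u_{l,j}-u_{l,j-1})\Vert_{K_i}\leq2^{-j}.
\end{equation}
Since $\sum_j(2j+1)2^{-j}<\infty$, the limits $u_l=\lim_ju_{l,j}$ exist in $H(\Omega)$, and $\sum_l\Vert u_l\Vert_L<\infty$ for every compact set $L\subset\Omega$. The choices made at step $i$, together with \eqref{eq-increments}, give
\begin{equation}\label{eq-targets}
\Vert T_iu_0-P_i\Vert_{K_i}+\sum_{l\geq1}\Vert T_iu_l\Vert_{K_i}\leq\sum_{j\geq i}(2j+1)2^{-j},\quad i\geq1.
\end{equation}

Let $(t_l)_{l\geq1}$ be independent random variables, uniformly distributed on $\D$, and set
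\[
f=u_0+\sum_{l\geq1}t_lu_l\in H(\Omega).
\]
By \eqref{eq-targets}, $\Vert T_if-P_i\Vert_{K_i}\to0$ for every outcome. As $T_if$ is a partial sum of $f^{(k_i)}$, \eqref{eq-Gdelta} shows that $f^{(k)}\in\UU(\Omega,0)$ for every $k\in\JJ$.

Now fix $k\in\N\setminus\JJ$. Every large integer $n$ satisfies $s_j^5\leq n\leq s_{j+1}^5$ for some $j\geq\max\{k,1\}$. Let $l=2j-1$ if $n\leq s_j^7$, and $l=2j$ otherwise. Since $k\neq k_j$, (b) or (c) gives $|\ell_{n,k}(u_{l,j})|\geq n^{5/9}+1$. For $i>j$ we have $n\leq s_i^5$, so (a) gives $|\ell_{n,k}(u_{l,i}-u_{l,i-1})|\leq2^{-i}$. Hence
\[
|\ell_{n,k}(u_l)|\geq n^{5/9}.
\]
When all the variables except $t_l$ are fixed, the inequality $|\ell_{n,k}(f)|\leq\log n$ therefore confines $t_l$ to a disc of radius at most $n^{-5/9}\log n$. It follows that
\[
\mathbb P\big(|\ell_{n,k}(f)|\leq\log n\big)\leq n^{-10/9}(\log n)^2.
\]
By the Borel--Cantelli lemma, $|\ell_{n,k}(f)|\to\infty$ almost surely. There are only countably many $k$, so almost every $f$ has the required properties.
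\end{proof}

\subsection{Examples}\label{subsec-ex}

We drop the normalisation \eqref{eq-normal} and apply Theorem A to two classes of domains. In the first, the set of admissible centres is cut out by half-planes. For earlier results on such domains, see \cite{GT,G12,Man}.

\begin{cor}
Let $Z\subset\C\setminus\overline\D$ have no accumulation point in $\C\setminus\overline\D$, and let $\Omega=\C\setminus(\overline\D\cup Z)$. Then $\UU(\Omega,\zeta)\neq\emptyset$ if and only if
\[
|\zeta-\xi|\geq|\zeta-1/\overline\xi|\quad\text{for every }\xi\in Z.
\]
\end{cor}

\begin{proof}
Since $Z$ is polar, the Green functions of $\Omega$ are those of $\Omega'=\C\setminus\overline\D$, namely $\log|z|$ and $\log\big(|1-\overline\zeta z|/|z-\zeta|\big)$. So $\Omega_\zeta=\Omega'_\zeta\setminus Z$, where
\[
\Omega'_\zeta=\{z\in\Omega':\ |\zeta-z|<|\zeta-1/\overline z|\}.
\]
This set misses the half-line $\{-t\zeta:\,t\geq0\}$, so it is simply connected by Lemma \ref{lem-top} (3). Hence $\Omega_\zeta$ is simply connected if and only if $Z\cap\Omega'_\zeta=\emptyset$.
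\end{proof}

The second class includes the complement of two disjoint closed discs.

\begin{cor}
Let $E$ be a union of disjoint closed Jordan regions with analytic boundaries $\gamma_1,\ldots,\gamma_q$, and let $\omega_z$ be the harmonic measure of $\Cb\setminus E$ at $z$. Then $\UU(\Omega,\zeta)\neq\emptyset$ if and only if
\[
\min_{\gamma_i}\frac{d\omega_\zeta}{d\omega_\infty}\leq1\quad\text{for }i=1,\ldots,q.
\]
If $q=2$, the set of such centres $\zeta$ has non-empty interior.
\end{cor}

\begin{proof}
The function $v=g_\Omega(\cdot,\zeta)-g_\Omega(\cdot,\infty)$ vanishes on $\partial E$ and extends harmonically across it. Its normal derivative into $\Omega$ is $2\pi$ times the density of $\omega_\zeta-\omega_\infty$ with respect to arc length. If this density is positive on all of $\gamma_i$, then $\Omega_\zeta$ contains a collar around $\gamma_i$ and is not simply connected. Conversely, if a Jordan curve in $\Omega_\zeta$ surrounds a point of $E$, it surrounds some $\gamma_i$. By the minimum principle, $v>0$ in the part of $\Omega$ inside the curve, and Hopf's lemma shows that the density is positive on all of $\gamma_i$. This proves the criterion.

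Let $q=2$. By the mean value property at $\infty$, there is $\zeta\in\Omega$ with $\omega_\zeta(\gamma_1)=\omega_\infty(\gamma_1)$. Then $\omega_\zeta-\omega_\infty$ has mass $0$ on each of the two curves. Its density cannot vanish identically on either curve, for $v$ would then have zero Cauchy data there and vanish identically. So both minima are less than $1$, and this persists for nearby centres.
\end{proof}

\subsection{Open problems}\label{subsec-open}

Theorem A of \cite{CM1} provides functions in $H(\D)$ whose partial sums visit each non-empty open subset of each $A(K)$, $K\in\MM(\D)$, along a set of positive lower logarithmic density. That construction keeps the partial sums constant over long intervals, while Theorem \ref{thm-approx} controls only one partial sum on the whole of $K$.

\begin{question}
Which admissible pairs carry Taylor series that are frequently universal with respect to the logarithmic density?
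\end{question}

Bayart \cite{Bay} showed that, on the complement of a closed disc, one function can be universal about every centre. Theorem A identifies the largest set of centres for which this could hold in a general domain.

\begin{question}
Is there always $f\in H(\Omega)$ that belongs to $\UU(\Omega,\zeta)$ for every $\zeta$ such that $(\Omega,\zeta)$ is admissible?
\end{question}

\end{document}
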